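\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Bounds on the Medium Modification of Jets to All Orders in Opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medium-induced radiation changes the energy inside a jet cone and the
$k_t$-distribution of the gluons in the jet. We derive exact constraints on
both observables from the soft-gluon spectrum. They hold at any opacity and
for any density profile, with Yukawa, hard thermal loop or multiple soft
scattering. At every gluon energy, the radiation outside a cone is at least the
emission rate folded with the broadening probability, and exceeds it at most by
logarithms. The energy lost from a cone of radius $R$ is bounded by the
transverse momentum broadening, with a leading term
$\propto\alpha_s\sqrt{L/R}\,\langle p^{3/2}\rangle$ whose constant is optimal
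within a factor 1.39. At each $k_t$, the medium adds gluons but no energy.
\end{abstract}

The quenching of jets at RHIC and the LHC is attributed in large part to gluons
which the medium induces and deflects out of the jet cone~\cite{bdmps}.
Salgado and Wiedemann~\cite{salgado,swjet} computed the resulting change of the
jet shape and of the $k_t$-differential multiplicity, starting from the
multiple soft and single hard scattering approximations. The gluon spectrum has
since been expanded around the first of these limits~\cite{ioe} and resummed
numerically~\cite{chg,feal,aad}, recently also beyond the soft
limit~\cite{leitao}. Closest to the present work, Rodr\'{\i}guez
Calvo~\cite{gas} wrote it as an average over a Poisson gas of Gaussian
scattering centers, and evaluated this average by Monte Carlo sampling.

These methods treat one medium at a time. Here we use the Poisson gas to prove
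statements about a whole class of media, with no truncation and no matching
scale. The key step is Eq.~(\ref{pos}), which splits the out-of-cone spectrum
into non-negative terms. It leads to the bounds (\ref{sand}) and (\ref{upper})
on the spectrum, the bounds (\ref{Eup}) and (\ref{Efact}) on the energy loss,
and the relations (\ref{sumrule}) for the $k_t$-distribution. To our knowledge
these results are new.

Consider a parton produced at $t=0$ in a medium which ends at $t=L$. Let
$w_t({\bf q})\,d^2{\bf q}$ be the rate at which a gluon receives a transverse
momentum ${\bf q}$, and ${\cal P}_t$ the distribution of the momentum it
accumulates between $t$ and $L$. Brackets $\langle\dots\rangle$ denote averages
over $p=|{\bf p}|$ with ${\cal P}_0({\bf p})$, the broadening in the whole
medium. We set $\lambda=1/(2\omega)$, $\bar\alpha=2\alpha_sC_R/\pi$ and
${\bf A}({\bf p})={\bf p}/p^2$. The medium-induced spectrum of soft gluons with
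energy $\omega$ and transverse momentum $k\equiv k_t$ is
$\omega\,dI/d\omega\,dk^2=\bar\alpha\,S(\omega,k)$, where
\begin{eqnarray}
\fl S=\re\int_0^L dt\int d^2{\bf l}\;{\cal P}_t({\bf k}-{\bf l})
 \int d^2{\bf q}\;w_t({\bf q})\,
 [{\bf A}({\bf l}-{\bf q})-{\bf A}({\bf l})]\cdot{\bf f}(t,{\bf l}-{\bf q})\,,
 \label{spec}\\
\fl \partial_t{\bf f}(t,{\bf p})=i\lambda\,[{\bf p}-p^2{\bf f}(t,{\bf p})]
 -\int d^2{\bf q}\;w_t({\bf q})\,
 [{\bf f}(t,{\bf p})-{\bf f}(t,{\bf p}-{\bf q})]\,,
 \label{amp}
\end{eqnarray}
and ${\bf f}(0,{\bf p})=0$. This is the all-order spectrum in the form of
Eq.~(3.3) of Ref.~\cite{aad}, with the integral over the first emission time
absorbed in ${\bf f}$. The radiation outside a cone of radius $R$ is given by
\begin{equation}
 N(\omega,K)=\int_{K^2}^\infty dk^2\,S(\omega,k)\,,\qquad K=\omega R\,.
 \label{defN}
\end{equation}
As in Ref.~\cite{tt}, no upper limit is placed on $k$.

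We assume that $\langle p\rangle$ is finite and that the collision rate is a
superposition of Gaussians,
\begin{equation}
 w_t({\bf q})=\int\nu_t(d\sigma)\,g_\sigma({\bf q})\,,\qquad
 g_\sigma({\bf q})=\frac{e^{-q^2/\sigma}}{\pi\sigma}\,,\qquad \nu_t\geq0\,.
 \label{mix}
\end{equation}
The Yukawa rate $\propto(q^2+\mu^2)^{-2}$ has
$\nu\propto\sigma^{-2}e^{-\mu^2/\sigma}d\sigma$. The hard thermal loop rate
$\propto[q^2(q^2+m_D^2)]^{-1}$ has
$\nu\propto\sigma^{-1}(1-e^{-m_D^2/\sigma})\,d\sigma$. Multiple soft scattering
is the limit $\delta\to0$ of kicks with $\sigma=\delta$ at rate
$\hat q/\delta$. All parameters may depend on $t$.

A common approximation to (\ref{defN}) lets the gluon be emitted first and
broadened afterwards~\cite{bdim,mpt}. We write it as
\begin{equation}
 N_{\rm fact}(\omega,K)=\int_0^L dt\;\partial_tN_t(\omega,0)
 \int_{p>K}d^2{\bf p}\;{\cal P}_t({\bf p})\,.
 \label{fact}
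\end{equation}
Here $N_t$ refers to the medium cut off at time $t$, so that $\partial_tN_t$ is
the all-order emission rate~\cite{chg}. We claim that, for all $\omega>0$ and
$K>0$,
\begin{eqnarray}
 0\leq N_{\rm fact}\leq N\leq N_{\rm fact}+D
 +\left\langle\Theta(p-K)\ln\left(1+\frac{Lp^2}{\omega}\right)\right\rangle ,
 \label{sand}\\
 N\leq\sqrt{\frac{L}{2\omega}}\,
 \left\langle\Theta(p-K)\sqrt{p^2-K^2}\right\rangle+D\,,
 \label{upper}
\end{eqnarray}
where $\Theta$ is the step function and
\begin{equation}
 D=\langle\Theta(p-K)\rangle\ln\left(1+K\sqrt{\frac{\pi L}{8\omega}}\right)
 +3\left\langle\min\left(1,\frac{p^2}{K^2}\right)\right\rangle .
 \label{defD}
\end{equation}
For $K=0$ one has $0\leq N\leq\sqrt{L/2\omega}\,\langle p\rangle$. Even the
sign of $N$ needs a proof, because $S$ is a difference of two spectra. The
inequality $N\geq0$ is manifest at first order in opacity~\cite{tt}, but the
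integral of $S$ over the {\it inside} of a cone is known to take negative
values~\cite{swqw}.

We begin the proof by rederiving the Poisson gas representation of
Ref.~\cite{gas} in the form that we need. Suppose first that the total
collision rate is finite. Draw centers $(t_i,\sigma_i)$ from a Poisson process
of intensity $dt\,\nu_t(d\sigma)$, and write $\Ex$ for the average over these
configurations. Iterate (\ref{amp}) in the number of collisions. This shows
that ${\bf f}$ is the average of an amplitude which evolves freely between the
centers and is convoluted with $g_{\sigma_i}$ at $t_i$. Likewise
${\cal P}_t=\Ex\,g_{Q_+^2}$, with $Q_+^2(t)=\sum_{t_i>t}\sigma_i$. The centers
before and after $t$ are independent, so the integral over
$dt\,\nu_t(d\sigma)$ in (\ref{spec}) becomes a sum over the centers of one
configuration (Mecke's formula).

In each configuration the amplitude has the form ${\bf p}\,\psi_a(p)$, with
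$\psi_a=\int_0^a db\,e^{-bp^2}$ and $a=0$ initially. Indeed, free evolution
and convolution with $g_\sigma$ act as
\begin{equation}
 a\to a+i\lambda\,\Delta t\,,\qquad a\to\frac{a}{1+\sigma a}\,.
 \label{moves}
\end{equation}
A center therefore contributes $g_\sigma*\psi_{a_0}-\psi_{a_\sigma}$ to the
${\bf q}$-integral in (\ref{spec}), where $a_r=a/(1+ra)$. Using
$\partial_\sigma g_\sigma=\frac14\nabla^2g_\sigma$ and $\partial_ra_r=-a_r^2$,
we find
\begin{eqnarray}
\fl g_\sigma*\psi_{a_0}-\psi_{a_\sigma}
 &=&\int_0^\sigma dr\;g_{\sigma-r}*
 \left[\frac14\nabla^2\psi_{a_r}+a_r^2\,e^{-a_rp^2}\right]\nonumber\\
 &=&\int_0^\sigma dr\;g_{\sigma-r}*\int_0^{a_r}db\;b\,e^{-bp^2}\,.
\end{eqnarray}
Now place the intervals $0<r<\sigma_i$ end to end, in time order. This defines
a variable $0<s<\Lambda=\sum_i\sigma_i$. Let $t(s)$ be the time of the center
to which $s$ belongs, and $Q^2=\Lambda-s$ the broadening still to come. The
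rules (\ref{moves}) become
\begin{equation}
 a(s)=i\lambda\,t(s)-\int_0^s ds'\,a(s')^2\,.
 \label{ricc}
\end{equation}
The remaining Gaussian convolutions give $S=\Ex\,S_c$ and $N=\Ex\,N_c$, with
\begin{equation}
\fl S_c=\re\int_0^\Lambda ds\int_0^{a(s)}db\;x\,e^{-xk^2}\,,\qquad
 N_c=\re\int_0^\Lambda ds\int_0^{a(s)}db\;e^{-xK^2}\,,
 \label{conf}
\end{equation}
and $x=b/(1+bQ^2)$. At $K=0$ this reads $N_c=\sum_i\ln|1+\sigma_ia_i|$, where
$a_i$ is the value just before center $i$, in agreement with
Refs.~\cite{gas,arnold}.

We need the following properties of $a$, valid in every configuration:
\begin{equation}
\fl \re a\geq0\,,\quad |a|\leq\lambda t\,,\quad
 \int_0^\Lambda ds\,(\re a)^2\leq\frac{\pi}{4}\lambda L\,,\quad
 \int_0^\Lambda ds\,|a|^2\leq\frac{\pi}{2}\lambda L\,.
 \label{lemma}
\end{equation}
Both moves (\ref{moves}) preserve the first quadrant, and the second one
reduces $|a|$. This gives the first two. For the third, let $\varphi=\arg a$
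and define
\begin{equation}
\fl V(a)=\int_0^\infty dr\,(\re a_r)^2=\frac{|a|\,G(\varphi)}{\sin\varphi}\,,
 \qquad G(\varphi)=\frac12(\varphi+\sin\varphi\cos\varphi)\,.
\end{equation}
Across a center, $dV/ds=-(\re a)^2$. Between centers,
\begin{equation}
 \frac{dV}{dt}=\lambda\left[G-(G-\sin\varphi\cos\varphi)\cot^2\varphi\right]
 \leq\lambda G\leq\frac{\pi}{4}\lambda\,.
\end{equation}
Since $V$ starts at zero and stays non-negative, its total decrease cannot
exceed its total increase. This is the third inequality. For the last one,
append a center with $\sigma=\infty$ at $t=L$, so that $a\to0$ at the end. The
real part of (\ref{ricc}) then gives $\int(\im a)^2=\int(\re a)^2$ for the
extended configuration, to which the third inequality applies.

These estimates also justify the limits involved. As $\re x>0$ and
$|x|\leq|b|$, they imply $|S_c|\leq\pi\lambda L/4$ and
$|N_c|\leq(\pi\lambda L\Lambda/2)^{1/2}$. Since
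$\Ex\sqrt\Lambda\propto\langle p\rangle$ is finite, the upper end of the
integral (\ref{defN}) gives no contribution, by dominated convergence. Rates
with infinitely many soft collisions are obtained by dropping the centers with
$\sigma<\delta$, or by the limit described below (\ref{mix}). As $\delta\to0$,
$\Lambda$ and $t(s)$ converge, and so does $a(s)$, by Gr\"onwall's inequality
applied to (\ref{ricc}). The uniform bound on $S_c$ allows us to take this
limit under $\Ex$. Hence (\ref{ricc})--(\ref{lemma}) hold in these cases too.

We can now make the sign of $N$ explicit. Put $m=K^2/Q^2$ and $\xi=bQ^2$, so
that $e^{-xK^2}=e^{-m}e^{m/(1+\xi)}$. Expanding the last factor gives
\begin{equation}
\fl N_c=\sum_{j=0}^\infty N^{(j)}\,,\qquad
 N^{(j)}=\int_0^\Lambda\frac{ds}{Q^2}\,\Pi_j(m)\,T_j\,,\qquad
 T_j=\re\int_0^{aQ^2}\frac{d\xi}{(1+\xi)^j}\,,
 \label{pos}
\end{equation}
where $\Pi_j(m)=e^{-m}m^j/j!$. Explicitly,
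\begin{equation}
\fl T_0=Q^2\,\re a\,,\qquad T_1=\ln|1+aQ^2|\,,\qquad
 T_j=\frac{1-\re(1+aQ^2)^{1-j}}{j-1}\quad(j\geq2)\,.
 \label{Tj}
\end{equation}
Because $\re a\geq0$, we have $|1+aQ^2|\geq1$, and {\it every $T_j$ is
non-negative}. Moreover $T_2\leq1$ and $T_j\leq2/(j-1)$ for $j\geq3$. The index
$j$ does not count scatterings: each term contains all orders in opacity.

We bound these terms in a fixed configuration. There $p^2$ is exponentially
distributed with mean $\Lambda$. Denote the corresponding average by
$\langle\dots\rangle_c$, so that
$\langle\dots\rangle=\Ex\langle\dots\rangle_c$. With $m_0=K^2/\Lambda$,
\begin{eqnarray}
\fl \langle\Theta(p-K)\rangle_c=e^{-m_0}\,,\qquad
 \left\langle\Theta(p-K)\sqrt{p^2-K^2}\right\rangle_c
 =\frac12\sqrt{\pi\Lambda}\,e^{-m_0}\,,\nonumber\\
\fl \langle p^\beta\rangle_c=\Gamma(1+\beta/2)\,\Lambda^{\beta/2}\,,\qquad
 \langle\min(1,p^2/K^2)\rangle_c=\frac{1-e^{-m_0}}{m_0}
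 =\sum_{n=0}^\infty\frac{\Pi_n(m_0)}{n+1}\,.
 \label{dict}
\end{eqnarray}

The term $j=0$ is $N^{(0)}=\int ds\,e^{-K^2/Q^2}\re a$. The Cauchy--Schwarz
inequality and (\ref{lemma}) give
\begin{equation}
 N^{(0)}\leq\left[\frac{\pi}{4}\lambda L
 \int_0^\Lambda dQ^2\,e^{-2K^2/Q^2}\right]^{1/2}
 \leq\frac12\sqrt{\pi\lambda L\Lambda}\;e^{-m_0}\,.
 \label{N0}
\end{equation}
This yields the first term of (\ref{upper}), and the bound at $K=0$.

The same term contains the approximation (\ref{fact}). Since $a$ depends only
on the past and $Q_+^2$ only on the future,
$N_{\rm fact}=\Ex\int ds\,e^{-K^2/Q_+^2}\re a$, with $Q_+^2$ taken at $t(s)$.
As $Q_+^2\leq Q^2$, it follows that
$0\leq N_{\rm fact}\leq\Ex N^{(0)}\leq N$. Conversely, across center $i$ the
two exponentials differ by at most
$\Delta_i=e^{-K^2/(Q_+^2+\sigma_i)}-e^{-K^2/Q_+^2}$, and
$\sum_i\Delta_i\leq e^{-m_0}$. Across the same center,
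$\int ds\,\re a=\ln|1+\sigma_ia_i|\leq\ln(1+\lambda L\Lambda)$. Thus
\begin{equation}
\fl \Ex N^{(0)}-N_{\rm fact}\leq\Ex\left[e^{-m_0}\ln(1+\lambda L\Lambda)\right]
 \leq\left\langle\Theta(p-K)\ln(1+2\lambda Lp^2)\right\rangle .
 \label{N0fact}
\end{equation}
The last step is Jensen's inequality for the convex function $\ln(1+e^y)$. For
$p>K$ the mean of $\ln p^2$ is at least $\ln\Lambda-\gamma_E$, and
$2e^{-\gamma_E}>1$.

The term $j=1$ is $N^{(1)}=\int_{m_0}^\infty dm\,e^{-m}\ln|1+aQ^2|$. By
Cauchy--Schwarz and (\ref{lemma}),
\begin{equation}
\fl \int_{m_0}^\infty dm\,e^{-m}|a|Q^2=\int_0^\Lambda ds\,me^{-m}|a|
 \leq\left[\frac{\pi}{2}\lambda L\,\frac{K^2}{2}e^{-2m_0}\right]^{1/2}
 =e^{-m_0}K\sqrt{\frac{\pi L}{8\omega}}\,.
\end{equation}
The measure $e^{-m}dm$ has total weight $e^{-m_0}$, so the concavity of the
logarithm gives
\begin{equation}
 N^{(1)}\leq e^{-m_0}\ln\left(1+K\sqrt{\frac{\pi L}{8\omega}}\right).
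 \label{N1}
\end{equation}

For $j\geq2$ we use $\int_{m_0}^\infty dm\,\Pi_j(m)/m=j^{-1}\sum_{n<j}\Pi_n(m_0)$
and the bounds below (\ref{Tj}). After summing over $j$, the coefficient of
$\Pi_n(m_0)$ is $3/2$ for $n=0,1$ and $2/n$ for $n\geq2$. It never exceeds
$3/(n+1)$, so that
\begin{equation}
 \sum_{j\geq2}N^{(j)}\leq3\,\langle\min(1,p^2/K^2)\rangle_c\,.
 \label{N2}
\end{equation}
The averages of (\ref{N1}) and (\ref{N2}) add up to $D$. This completes the
proof of (\ref{sand}) and (\ref{upper}).

We turn to the two jet observables. In Refs.~\cite{salgado,swjet} the medium
changes the jet shape $\rho(R)$, the fraction of the jet energy $E_t$ found
within the radius $R$, by
\begin{equation}
 \rho_{\rm med}(R)-\rho_{\rm vac}(R)=-\frac{\Delta E(R)}{E_t}
 +\frac{\Delta E(0)}{E_t}\,[1-\rho_{\rm vac}(R)]\,.
 \label{shape}
\end{equation}
Here $\Delta E(R)=\bar\alpha\int d\omega\,N(\omega,\omega R)$ is the mean energy
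radiated outside the cone. Our main result is that, for every medium of the
class (\ref{mix}) and every $R>0$,
\begin{eqnarray}
\fl 0\leq\Delta E(R)\leq\bar\alpha\,\frac{\Gamma(1/4)^2}{12}\sqrt{\frac{L}{R}}\,
 \langle p^{3/2}\rangle+\frac{\bar\alpha}{R}
 \left\langle p\left[\frac12\ln(1+LRp)+4.2\right]\right\rangle ,
 \label{Eup}\\
\fl 0\leq\Delta E(R)-\Delta E_{\rm fact}(R)\leq\frac{\bar\alpha}{R}
 \left\langle p\left[\frac32\ln(1+LRp)+5.2\right]\right\rangle ,
 \label{Efact}
\end{eqnarray}
where $\Delta E_{\rm fact}$ is computed from (\ref{fact}). The familiar relation
$\Delta E(0)\propto\alpha_sL\langle p^2\rangle$~\cite{bdmps} needs a cut-off
when the collision rate has a Coulomb tail. The moments in (\ref{Eup}) are
finite without one.

To prove these bounds we integrate (\ref{pos}) term by term, with
$u=K/\sqrt\Lambda$ and $v=Q^2/\Lambda$. For $j=0$, the first inequality in
(\ref{N0}) gives $\int d\omega\,N^{(0)}\leq(\pi L/8R)^{1/2}\Lambda^{3/4}J$,
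where
\begin{eqnarray}
\fl J&=&\int_0^\infty\frac{du}{\sqrt u}
 \left[\int_0^1dv\,e^{-2u^2/v}\right]^{1/2}\nonumber\\
\fl &\leq&\left[\int_0^\infty\frac{du}{\sqrt u}\,e^{-2u^2}\right]^{1/2}
 \left[\int_0^1dv\int_0^\infty\frac{du}{\sqrt u}\,e^{-2u^2(1-v)/v}\right]^{1/2}
 =\frac{\sqrt\pi}{4}\,\Gamma(1/4)\,.
\end{eqnarray}
With $\Lambda^{3/4}=\langle p^{3/2}\rangle_c/\Gamma(7/4)$, this is the first
term of (\ref{Eup}). For $j=1$, Eq.~(\ref{N1}) and concavity give
\begin{equation}
\fl R\int d\omega\,N^{(1)}\leq
 \left\langle\int_0^pdK\,\ln\left(1+\sqrt{\pi LRK/8}\right)\right\rangle_c
 \leq\left\langle p\ln\left(1+\sqrt{\pi LRp/18}\right)\right\rangle_c .
\end{equation}
The last logarithm is at most $\frac12\ln(1+LRp)+\frac12\ln(1+\pi/18)$. For the
remaining terms we use
\begin{equation}
\fl \int_0^\infty du\int_0^1\frac{dv}{v}\,\Pi_j(u^2/v)=\frac{\Gamma(j+1/2)}{j!}\,,
 \qquad\sum_{j\geq2}\frac{\Gamma(j+1/2)}{j!\,(j-1)}
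 =\sqrt\pi\left(\frac12+\ln2\right).
 \label{sums}
\end{equation}
The sum equals $\sqrt\pi\int_0^1dy\,[(1-y)^{-1/2}-1-y/2]/y^2$ by the binomial
series. The bounds on $T_j$ then give
$R\int d\omega\sum_{j\geq2}N^{(j)}\leq(5/4+4\ln2)\langle p\rangle_c$. Since
$5/4+4\ln2+\frac12\ln(1+\pi/18)<4.2$, Eq.~(\ref{Eup}) follows. To obtain
(\ref{Efact}), replace the bound for $j=0$ by the integral of (\ref{N0fact}),
which is at most $\langle p\,[\ln(1+LRp)+1]\rangle/R$.

The integrands are non-negative, so (\ref{Eup}) and (\ref{Efact}) remain valid
for any window of gluon energies, such as $E_{\rm cut}<\omega<E_t$. In such a
window, the bound at $K=0$ gives
$0\leq\Delta E(0)\leq\bar\alpha\sqrt{2LE_t}\,\langle p\rangle$. The shift
(\ref{shape}) is thus bounded on both sides. In particular, the jet shape
cannot decrease by more than the right-hand side of (\ref{Eup}) divided by
$E_t$.

There is also a consequence for the quenching weight $P(\epsilon,R)$, the
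distribution of the energy fraction $\epsilon$ lost from the cone by independent
emissions~\cite{swqw}. Its Poisson intensity $\bar\alpha N\,d\omega/\omega$ is
non-negative, so it is a true probability at any opacity. By Markov's
inequality, the unphysical region $\epsilon>1$ discussed in Ref.~\cite{salgado}
carries a weight of at most $\Delta E(R)/E_t$. Since $N\geq N_{\rm fact}$, the
approximation (\ref{fact}) can only underestimate the quenching.

To see how close (\ref{Eup}) is to being optimal, consider multiple soft
scattering with constant $\hat q$. Let $Q_s^2=\hat qL$ and $\eta=LRQ_s$. For
$\eta\to\infty$ we find
\begin{equation}
\fl \Delta E(R)=\bar\alpha\,\frac{Q_s}{R}\left[\frac{\Gamma(1/4)}{5}\sqrt\eta
 +\frac{\sqrt\pi}{4}\left(\ln4\eta-2+\frac{\gamma_E}{2}\right)+o(1)\right].
 \label{static}
\end{equation}
The first term is the wide-angle law of Baier, Dokshitzer, Mueller and
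Schiff~\cite{bdms}. We are not aware of an earlier derivation of the second.

In this medium $\Lambda=Q_s^2$, and (\ref{ricc}) is solved by
$aQ^2=vz\tanh[z(1-v)]$ with $z=(i\eta/2u)^{1/2}$. The bracket in (\ref{static})
is $\sum_j\int du\,(dv/v)\,\Pi_jT_j$, and it has three parts.
\begin{itemize}
\item For $j=0$, replacing $\tanh$ by 1 gives $\Gamma(1/4)\sqrt\eta/5$. The
remainder contains $z\{\tanh[z(1-v)]-1\}$, which concentrates at $v=1$. The
$v$-integral of its modulus is bounded, and its own integral tends to $-\ln2$.
As $e^{-u^2/v}\leq e^{-u^2}$, the remainder tends to $-\frac12\sqrt\pi\ln2$.
\item For $j=1$, the difference $T_1-\ln|vz|$ tends to zero pointwise. It lies
between $\ln|\tanh|$ and $\ln(|\tanh|+1/|vz|)$. For $\eta\geq1$ it is therefore
dominated by a multiple of $1+|\ln u|+|\ln v|+|\ln(1-v)|$. The integration
measure has weight $\sqrt\pi/2$, and the means of $\ln v$ and $\ln m$ in it are
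$-2$ and $2-\gamma_E-2\ln2$. Since
$\ln|vz|=\frac12\ln(\eta/2)+\frac34\ln v-\frac14\ln m$, this part is
$\frac12\sqrt\pi\,(\frac12\ln\eta-2+\gamma_E/4)+o(1)$.
\item For $j\geq2$, $T_j\to1/(j-1)$. Dominated convergence and (\ref{sums})
give $\sqrt\pi\,(\frac12+\ln2)$.
\end{itemize}
The three parts add up to (\ref{static}).

The leading terms of (\ref{Eup}) and (\ref{static}) are in the ratio
$5\pi/(8\sqrt2)<1.39$, so the first constant in (\ref{Eup}) cannot be lowered
by more than this factor. The coefficients of $\ln\eta$ are equal. In this
medium $\Delta E_{\rm fact}$ is exactly the part $j=0$, which shows that a
logarithm is also unavoidable in (\ref{Efact}). For the value
$\omega_cL=\hat qL^3/2=2000$ of Ref.~\cite{salgado} and $R=0.3$, one has
$\eta\simeq19$. The two terms in the bracket of (\ref{static}) are then 3.2 and
1.2, so the second is not a small correction. In the same units, the two terms
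from $j=0$ add up to 2.5, and the bound (\ref{Eup}) is 9.4.

The second observable is the $k_t$-distribution of the gluons in the jet. For
every non-empty medium of the class (\ref{mix}), and all $k>0$ and
$\omega_0>0$,
\begin{equation}
 \int_0^\infty d\omega\;\omega\,\frac{dI}{d\omega\,dk^2}=0\,,\qquad
 \int_0^\infty d\omega\,\frac{\omega}{\omega+\omega_0}\,
 \frac{dI}{d\omega\,dk^2}>0\,.
 \label{sumrule}
\end{equation}
With $\omega_0=k/\theta_c$, the second integral is the medium-induced
multiplicity in a cone with the smooth edge $\theta_c/(\theta+\theta_c)$, where
$\theta=k/\omega$. The medium thus raises the number of gluons at every $k_t$
and leaves their total energy unchanged. An angle-integrated sum rule of a
similar kind is known for classical bremsstrahlung~\cite{bell}.

Both relations follow from analyticity. For $\im\omega\geq0$ one has
$\re(i\lambda)\geq0$, so the moves (\ref{moves}) keep $\re a\geq0$ and
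$|a|\leq|\lambda|t$. By (\ref{Tj}), each $T_j$ is then a non-negative harmonic
function of $\omega$ in the upper half-plane. It vanishes at infinity, is
continuous up to the real axis except possibly at $\omega=0$, and is even on
that axis. The Poisson--Herglotz representation of such functions reads
\begin{equation}
 T_j(iy)=\frac{2}{\pi}\int_0^\infty d\omega\,
 \frac{y\,T_j(\omega)}{\omega^2+y^2}+\frac{c_j}{y}\,,\qquad c_j\geq0\,.
 \label{herg}
\end{equation}
At $\omega=iy$ the function $a$ is real and positive, $T_j\leq aQ^2$, and
(\ref{ricc}) gives $\int ds\,a^2\leq L/(2y)$. Hence
$\int ds\,(c_j/Q^2)^2\leq yL/2$ for all $y>0$, and $c_j=0$ for almost all $s$.
For $y\to\infty$, Eq.~(\ref{ricc}) gives $a=t/(2y)+O(y^{-2})$. Multiplying
(\ref{herg}) by $y$ and using monotone convergence, we obtain
\begin{equation}
 \int_0^\infty d\omega\;T_j=\frac{\pi}{4}\,Q^2\,t(s)\qquad
 {\rm for\ every}\ j\,.
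 \label{Tsum}
\end{equation}
As a check, $j=0$ gives the known total loss
$\frac12\alpha_sC_R\int dt\,t\,\hat q(t)$~\cite{bdmps,expand}, with
$\hat q=\int d^2{\bf q}\,q^2w_t$.

The expansion which led to (\ref{pos}) gives, with $m=k^2/Q^2$ and $\Pi_{-1}=0$,
\begin{equation}
 S_c=\int_0^\Lambda\frac{ds}{Q^4}\sum_{j=0}^\infty
 [\Pi_j(m)-\Pi_{j-1}(m)]\,T_j\,.
 \label{Sser}
\end{equation}
Here $\sum_j|\Pi_j-\Pi_{j-1}|=\sum_j\Pi_j\,|1-j/m|\leq m^{-1/2}$. By
(\ref{Tsum}), the $\omega$-integral of the series of absolute values is at most
$\pi L\sqrt\Lambda/(2k)$. This has a finite average, so all sums and integrals
may be interchanged. The coefficients in (\ref{Sser}) sum to zero, and
(\ref{Tsum}) does not depend on $j$. This proves the first relation in
(\ref{sumrule}).

For the second, combine (\ref{herg}) with
$(\omega+\omega_0)^{-1}=\frac{2}{\pi}\int_0^\infty dy\,
y^2/[(y^2+\omega^2)(y^2+\omega_0^2)]$. This gives
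\begin{equation}
 \int_0^\infty d\omega\,\frac{S(\omega,k)}{\omega+\omega_0}
 =\int_0^\infty\frac{y\,dy}{y^2+\omega_0^2}\;\Ex\,S_c(iy,k)\,.
\end{equation}
The right-hand side is positive, because $a$ and $x$ in (\ref{conf}) are real
and positive at $\omega=iy$.

The smooth edge is needed here. For multiple soft scattering, (\ref{conf})
gives $S\simeq-\frac12\lambda^2\int dt\,t^2\hat q(t)$ at large $\omega$, so at
fixed $k_t$ a sufficiently narrow sharp cone is depleted. The effect of a finite
jet energy on the sum rule can also be bounded. By (\ref{lemma}), $|S_c|$ is
at most $\pi\lambda L/4$ and at most $\lambda^2L^2\Lambda/2$. Integrating the
geometric mean of these over $\omega>E_t$ gives
$|\int_0^{E_t}d\omega\,S|\leq L^{3/2}\langle p\rangle/(2\sqrt{E_t})$.

All these results concern the spectrum (\ref{spec}), which describes a soft
massless gluon emitted by an eikonal parton at leading order in $\alpha_s$. If
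the kinematic limit $k<\omega$ is imposed, as in Ref.~\cite{swqw}, then
$\Delta E(R)$ is replaced by $\Delta E(R)-\Delta E(1)$. The upper bound in
(\ref{Eup}) survives this change, because $\Delta E(1)\geq0$, but our lower
bounds do not apply to the difference. The upper bounds are weak for narrow
cones, $LR\langle p\rangle\lesssim1$. A comparison with jet data would also
require secondary branchings, the vacuum shower and the response of the medium.
The inequality $N\geq N_{\rm fact}$ and the sum rule contain no free parameter,
and can be used directly to test numerical resummations. Such tests may be
useful, since Ref.~\cite{gas} reports deviations from earlier calculations when
a cut on $k_t$ is applied.

\section*{References}
\begin{thebibliography}{99}

\bibitem{bdmps} Baier R, Dokshitzer Yu L, Mueller A H, Peign\'e S and Schiff D
1997 {\it Nucl. Phys.} B {\bf 483} 291 and {\bf 484} 265;
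Zakharov B G 1996 {\it JETP Lett.} {\bf 63} 952;
Wiedemann U A 2000 {\it Nucl. Phys.} B {\bf 588} 303;
Gyulassy M, L\'evai P and Vitev I 2001 {\it Nucl. Phys.} B {\bf 594} 371

\bibitem{salgado} Salgado C A 2004 Medium modification of the jet properties,
arXiv:hep-ph/0403181

\bibitem{swjet} Salgado C A and Wiedemann U A 2004 {\it Phys. Rev. Lett.}
{\bf 93} 042301

\bibitem{ioe} Barata J, Mehtar-Tani Y, Soto-Ontoso A and Tywoniuk K 2021
{\it JHEP} {\bf 09} 153, arXiv:2106.07402

\bibitem{chg} Caron-Huot S and Gale C 2010 {\it Phys. Rev.} C {\bf 82} 064902

\bibitem{feal} Feal X and V\'azquez R 2018 {\it Phys. Rev.} D {\bf 98} 074029

\bibitem{aad} Andres C, Apolin\'ario L and Dominguez F 2020 {\it JHEP} {\bf 07}
114, arXiv:2002.01517

\bibitem{leitao} Leit\~ao M, Milhano J G and Soto-Ontoso A 2026
arXiv:2606.26039

\bibitem{gas} Rodr\'{\i}guez Calvo M 2026 A Poisson-gas approach to
medium-induced gluon radiation, arXiv:2611.11606

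\bibitem{tt} Takacs A and Tywoniuk K 2021 Quenching effects in the cumulative
jet spectrum, arXiv:2103.14676

\bibitem{bdim} Blaizot J-P, Dominguez F, Iancu E and Mehtar-Tani Y 2013
{\it JHEP} {\bf 01} 143

\bibitem{mpt} Mehtar-Tani Y, Pablos D and Tywoniuk K 2021 {\it Phys. Rev. Lett.}
{\bf 127} 252301, arXiv:2101.01742

\bibitem{swqw} Salgado C A and Wiedemann U A 2003 {\it Phys. Rev.} D {\bf 68}
014008, arXiv:hep-ph/0302184

\bibitem{arnold} Arnold P 2009 {\it Phys. Rev.} D {\bf 79} 065025,
arXiv:0808.2767

\bibitem{bdms} Baier R, Dokshitzer Yu L, Mueller A H and Schiff D 1999
{\it Phys. Rev.} C {\bf 60} 064902, arXiv:hep-ph/9907267, Eq.~(30); the full
angular distribution was corrected by the same authors in arXiv:hep-ph/0105062

\bibitem{bell} Bell J S 1958 {\it Nucl. Phys.} {\bf 8} 613

\bibitem{expand} Baier R, Dokshitzer Yu L, Mueller A H and Schiff D 1998
{\it Phys. Rev.} C {\bf 58} 1706

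\end{thebibliography}

\end{document}
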